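\documentclass[11pt]{amsart}

\usepackage{amssymb,latexsym}

\def\bR{{\mathbf R}}
\def\bC{{\mathbf C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Hol{\operatorname{Hol}}
\def\la{\langle}
\def\ra{\rangle}
\def\z{\zeta}
\def\ov{\overline}
\def\ms{\medskip}
\def\MS{M\"untz--Sz\'asz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{definition}{Definition}

\begin{document}

\title[The M\"untz--Sz\'asz problem for the Bergman space]
{Zero-sets in a half-plane and the solution of the
M\"untz--Sz\'asz problem for the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
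\thanks{{\em Math Subject Classification} 30C15, 30B60, 30H20, 31B05.}

\begin{abstract}
We determine all sequences $\{\lambda_j\}$ in the right half-plane $\cR$
for which the powers $\{\z^{\lambda_j-1}\}$ are complete in the Bergman
space of the disk $|\z-1|<1$. Equivalently, we characterize the zero-sets
and the sets of uniqueness of the space $\cM^2_\omega(\cR)$ of Peloso and
Salvatori. The criterion is the finiteness of the logarithmic area of an
explicit set. No separation, density or angular condition is assumed.

The same criterion extends Fuchs' theorem on the system
$\{t^{\lambda_j-1/2}e^{-t}\}$ to arbitrary complex exponents, and it applies
to the Hardy space and to weighted Bergman spaces. We also show that
completeness is not determined by the numbers $\Re\lambda_j$ and
$|\lambda_j|$.
\end{abstract}
\maketitle

\section*{Introduction and statement of the main results}

In this paper we solve the \MS\ problem for the Bergman space, which
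S.~Krantz, M.~Peloso and C.~Stoppato \cite{KPS} posed in their study of worm
domains.

Let $\cR$ be the right half-plane, whose points we write as $z=x+iy$, and let
$\Delta=\{\z:|\z-1|<1\}$. For $\lambda\in\cR$ the power $\z^{\lambda-1}$
belongs to the Bergman space $A^2(\Delta)$. The problem is to decide for which
sequences $\Lambda=\{\lambda_j\}\subset\cR$ the set $\{\z^{\lambda_j-1}\}$ is
complete, that is, spans a dense subspace. In the classical case of the powers
$t^{\lambda_j-1/2}$ in $L^2(0,1)$, the answer is the divergence of
$\sum_j\Re\lambda_j/(1+|\lambda_j|^2)$.
\ms

M.~Peloso and M.~Salvatori \cite{PS} turned the problem into one about zeros of
holomorphic functions. We recall their spaces in the generality of \cite{PS2}.
Let $H^p(S_b)$ be the space of holomorphic functions on the strip
$S_b=\{0<x<b\}$ with $\sup_{0<x<b}\|f(x+i\cdot)\|_{L^p(\bR)}<\infty$.

\begin{definition}
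For $1\le p<\infty$ and $a,\rho>0$, the space $\cM^p_{a,\rho}$ consists of the
$f\in\Hol(\cR)$ that lie in $H^p(S_b)$ for all $b>0$ and satisfy
$$
\|f\|^p=\sum_{n=0}^{\infty}\frac{a^n}{n!}
\int_{\bR}\big|f(\tfrac{\rho n}{2}+iy)\big|^p\,dy<\infty\,,
$$
boundary values being used for $n=0$. We write
$\cM^2_\omega(\cR)=\cM^2_{2,1}$.
\end{definition}

Sequences may contain repetitions, and zeros are counted with multiplicity.
We call $\Lambda$ a \emph{zero-set} for a space if it is exactly the sequence
of zeros in $\cR$ of a function in that space. We call it a \emph{set of
uniqueness} if no function in the space other than $0$ vanishes on $\Lambda$.
By $\Hol(\ov\cR)$ we mean the functions holomorphic near $\ov\cR$.

By \cite{PS}, the powers $\z^{\lambda_j-1}$ are complete precisely when
$\Lambda$ is a set of uniqueness for $\cM^2_\omega(\cR)$. For
$1\le|\lambda_j|\to\infty$, the same paper shows that $\Lambda$ is a zero-set
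for $\cM^2_\omega(\cR)\cap\Hol(\ov\cR)$ if it has exponent of convergence $1$
and upper density less than $\frac12$, and that every such zero-set satisfies
\begin{equation}\label{delta}
\delta(\Lambda):=\limsup_{R\to\infty}\frac1{\log R}
\sum_{|\lambda_j|\le R}\Re(1/\lambda_j)\le\frac2\pi\,.
\end{equation}
We replace these two conditions by one that is necessary and sufficient.

\begin{definition}
If $\Lambda\subset\cR$ satisfies
\begin{equation}\label{conv}
\sum_j\frac{\Re\lambda_j}{(1+|\lambda_j|)^3}<\infty\,,
\end{equation}
we set, for $z=x+iy\in\cR$,
$$
\Phi_\Lambda(z)=\sum_j2\Re\lambda_j
\Big(\frac1{1+|\lambda_j|^2}-\frac1{x^2+|\lambda_j-iy|^2}\Big)\,.
$$
The \emph{logarithmic area} of a measurable set $E\subset\cR$ is
$$
\ell(E)=\iint_E\frac{dx\,dy}{1+x^2+y^2}\,.
$$
\end{definition}

\begin{theorem}\label{main}
For an arbitrary sequence $\Lambda\subset\cR$ the following are equivalent:
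\begin{itemize}
\item[(i)] $\Lambda$ is a zero-set for $\cM^2_\omega(\cR)$;
\item[(ii)] $\Lambda$ is not a set of uniqueness for $\cM^2_\omega(\cR)$;
\item[(iii)] $\Lambda$ satisfies \eqref{conv} and, for some $A\in\bR$,
\begin{equation}\label{crit}
\ell\big(\{z\in\cR:\ \Phi_\Lambda(z)>\log x+A\}\big)<\infty\,.
\end{equation}
\end{itemize}
If these hold and $|\lambda_j|\to\infty$, then $\Lambda$ is a zero-set for
$\cM^2_\omega(\cR)\cap\Hol(\ov\cR)$.
\end{theorem}

For $\gamma>0$ let $\cA_\gamma(\Delta)$ be the Hilbert space of the functions
$\sum c_n(1-\z)^n$ with finite squared norm $\sum|c_n|^2n!/(\gamma)_n$, where
$(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. Then $\cA_1(\Delta)$ is the
Hardy space and $\cA_2(\Delta)=A^2(\Delta)$. For $\gamma>1$ we obtain the
Bergman space with weight $(1-|\z-1|^2)^{\gamma-2}$.

\begin{theorem}\label{MS-thm}
Let $\lambda_j\in\cR$ be distinct. The set $\{\z^{\lambda_j-1}\}$ is complete
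in $A^2(\Delta)$ if and only if condition {\rm(iii)} of Theorem \ref{main}
fails.

The same criterion decides the completeness of $\{\z^{\lambda_j-\gamma/2}\}$
in $\cA_\gamma(\Delta)$, for every $\gamma>0$, and of
$\{t^{\lambda_j-1/2}e^{-t}\}$ in $L^2(0,\infty)$.
\end{theorem}

The criterion yields simpler tests in terms of the partial Blaschke sums
$$
L(r)=\sum_{|\lambda_j|\le r}\frac{2\Re\lambda_j}{1+|\lambda_j|^2}\,.
$$

\begin{theorem}\label{radial}
The following hold for the zero-sets of $\cM^2_\omega(\cR)$.
\begin{itemize}
\item[(i)] If $\int_1^\infty e^{L(r)}r^{-2}\,dr<\infty$, then $\Lambda$ is a
zero-set.
\item[(ii)] If $\Lambda$ is a zero-set, then
$L(r)\le\log r+\frac12\log\log r+O(1)$ as $r\to\infty$. The coefficient
$\frac12$ cannot be lowered.
\item[(iii)] Suppose that $L$ is finite, that $L(2r)-L(r)$ is bounded, and that
$\inf_j\arg\lambda_j>-\frac\pi2$ or $\sup_j\arg\lambda_j<\frac\pi2$. Then the
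condition in {\rm(i)} is also necessary.
\item[(iv)] A sequence of positive numbers is a zero-set if and only if it
satisfies \eqref{conv} and $\int_1^\infty e^{\Phi_\Lambda(r)}r^{-2}\,dr<\infty$.
\end{itemize}
In particular, a sequence with $|\lambda_j|\ge1$ is a zero-set if
$\delta(\Lambda)<\frac12$, and a set of uniqueness if $\delta(\Lambda)>\frac12$.
\end{theorem}

At the critical value $\frac12$, no test of this radial kind can be necessary
and sufficient for all sequences. Indeed $\{1+2i\sqrt j\}_{j\ge1}$ is a set of
uniqueness, while $\{1+2i(-1)^j\sqrt j\}_{j\ge1}$ is a zero-set
(Example \ref{ex-signs}).
\ms

Theorem \ref{main} is a special case of a result on more general growth classes.

\begin{definition}
A non-decreasing function $m$ on $(0,\infty)$ is \emph{admissible} if $m=0$ on
$(0,1]$ and, for some $\kappa>0$,
\begin{equation}\label{adm}
m(tx)\le m(x)+\kappa\log t\qquad(x>0,\ t\ge1)\,.
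\end{equation}
We let $\cB_m$ be the space of $f\in\Hol(\cR)$ such that
$\log|f(z)|\le x\,m(x)+C(1+x)$ in $\cR$ for some $C=C(f)$. For $\Lambda$
satisfying \eqref{conv} we put
$$
E_A=\{z\in\cR:\ \Phi_\Lambda(z)>m(x)+A\}\,.
$$
\end{definition}

\begin{theorem}\label{general}
Let $X=\cB_m$ with $m$ admissible, or let $X=\cM^p_{a,\rho}$ and
$m(x)=\frac2{p\rho}\log^+x$. For $\Lambda\subset\cR$ the following are
equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is a zero-set for $X$;
\item[(ii)] $\Lambda$ is not a set of uniqueness for $X$;
\item[(iii)] $\Lambda$ satisfies \eqref{conv} and $\ell(E_A)<\infty$ for some $A$.
\end{itemize}
If these hold and $|\lambda_j|\to\infty$, then $\Lambda$ is a zero-set for
$X\cap\Hol(\ov\cR)$.
\end{theorem}

The zero-sets of $\cM^2_{a,\rho}$ and the \MS\ problem for weighted Bergman
spaces are among the open questions listed in \cite{PS2}.
\ms

The closest earlier result is due to W.~Fuchs \cite{Fuchs}. In our notation, he
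proved that for a \emph{separated sequence of positive numbers} the system
$\{t^{\lambda_j-1/2}e^{-t}\}$ is complete in $L^2(0,\infty)$ if and only if
$\int_1^\infty e^{L(r)}r^{-2}dr=\infty$. This is contained in Theorem
\ref{radial} (iii), and $e^{\Phi_\Lambda}$ may be viewed as a two-variable
version of Fuchs' function $e^{L}$. His theorem was extended to other weights
and classes of exponents by Malliavin \cite{Mal}, Leont'ev \cite{Leo}, Badalyan
\cite{Bad}, Vinnitskii and Shapovalovskii \cite{VS} and others; see the account
in \cite{Hor}. For separated positive exponents in the Hardy space, the
threshold $\frac12$ appears in the work of Kriete and Trutt \cite{KT}.
Vinnitskii \cite{Vin} described the zeros of functions with
$|f(z)|\le Ce^{\sigma|z|}$ in $\cR$ by a condition on Carleman sums. Thus the
value $\frac12$ itself is the expected one. What is new, to our knowledge, is
an explicit necessary and sufficient condition valid for all complex sequences.

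Several of our tools are classical. The product in Lemma \ref{product}, and the
idea of damping it by a zero-free factor, go back to Fuchs. Logarithmic area
and sums over Whitney squares come from Beurling's minimum principle \cite{Beu}
and the theory of minimal thinness. Lemma \ref{weak} is a known weak-type
estimate, see Sj\"ogren \cite{Sjo}. The passage from a half-plane to $\bR^4$ in
Section \ref{Carleman} is the device used by Kuran \cite{Kur}. The main step is
Proposition \ref{key}. It controls the effect of the additional zeros and of
the boundary values of a function vanishing on $\Lambda$, even when their
Blaschke sum diverges.

\section{Basic properties of $\Phi_\Lambda$ and $\cB_m$}\label{basic}

Throughout, $|E|$ denotes Lebesgue measure, and $C$ is a constant that may
change from line to line. Dyadic intervals are those of the form
$[j2^n,(j+1)2^n)$. An interval $I$ has center $c_I$, and $3I$ is the concentric
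interval of length $3|I|$.

For $z\in\cR$ and $w\in\ov\cR$ let
$$
k(z,w)=\frac1{1+|w|^2}-\frac1{x^2+|w-iy|^2}
=\frac{|z|^2-1-2y\Im w}{(1+|w|^2)(x^2+|w-iy|^2)}\,.
$$
If $r\ge1$, $|z|\le r$ and $|w|\ge2r$, the last numerator has modulus at most
$\frac52r|w|$, and $|w-iy|\ge|w|/2$. Hence
\begin{equation}\label{tail}
|k(z,w)|\le\frac{10r}{|w|^3}\qquad(r\ge1,\ |z|\le r,\ |w|\ge2r)\,.
\end{equation}
So if $\mu$ is a positive measure on $\ov\cR$ with
$\int(1+|w|)^{-3}d\mu<\infty$, then
$$
\Phi_\mu(z)=\int k(z,w)\,d\mu(w)
$$
is finite and continuous in $\cR$. We have $\Phi_\Lambda=\Phi_{\mu_\Lambda}$,
where $\mu_\Lambda=\sum_j2\Re\lambda_j\,\delta_{\lambda_j}$.

\begin{lem}\label{midpoint}
If $x'>0$, $\theta\in\bR$ and $x'^2\ge x^2+3\theta^2$, then
$$
\Phi_\mu\big(x'+i(y+\theta)\big)+\Phi_\mu\big(x'+i(y-\theta)\big)
\ge2\Phi_\mu(x+iy)\,.
$$
In particular, $\Phi_\mu(x+iy)$ is non-decreasing in $x$.
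\end{lem}

\begin{proof}
Fix $w$ and put $d=y-\Im w$, $D=x^2+|w-iy|^2$ and
$D'=x'^2+|w-iy|^2+\theta^2$. Then $D'\ge d^2$ and $D'-D\ge4\theta^2$, so that
$D'^2-4d^2\theta^2\ge DD'$. Therefore
$$
\frac1{D'+2d\theta}+\frac1{D'-2d\theta}
=\frac{2D'}{D'^2-4d^2\theta^2}\le\frac2D\,.
$$
This is the required inequality for $k(\cdot,w)$, and we integrate it in $w$.
\end{proof}

\begin{lem}\label{product}
If $\Lambda$ satisfies \eqref{conv}, there is $W\in\Hol(\cR)$ whose zeros are
exactly $\Lambda$ and such that $\log|W(z)|\le x\,\Phi_\Lambda(z)$. If
$|\lambda_j|\to\infty$, then $W\in\Hol(\ov\cR)$.
\end{lem}

\begin{proof}
Fix $z_0\in\cR\setminus\Lambda$. For $\lambda\in\Lambda$ write
$\alpha=\Re\lambda$ and let
$$
W_\lambda(z)=c_\lambda\,\frac{z-\lambda}{z+\ov\lambda}\,
\exp\frac{2\alpha z}{1+|\lambda|^2}\,,
$$
where $|c_\lambda|=1$ is chosen so that $W_\lambda(z_0)>0$. Then
$$
\log|W_\lambda(z)|=\frac12\log\Big(1-\frac{4\alpha x}{|z+\ov\lambda|^2}\Big)
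+\frac{2\alpha x}{1+|\lambda|^2}\,.
$$
For $z$ in a compact subset of $\bC$ and $|\lambda|$ large, this is
$O(\alpha|\lambda|^{-3})$. For $z$ in a compact subset of $\cR$, $|\lambda|$
bounded and $\alpha$ small, it is $O(\alpha)$. By \eqref{conv} and the
Borel--Carath\'eodory inequality, $W=\prod_jW_{\lambda_j}$ converges locally
uniformly in $\cR$ and has the stated zeros. If $|\lambda_j|\to\infty$, the
product is meromorphic in $\bC$ with poles at the points $-\ov\lambda_j$.

Finally, $\log(V/U)\ge2(V-U)/(V+U)$ for $V\ge U>0$. Take $U=|z-\lambda|^2$ and
$V=|z+\ov\lambda|^2$. Then $V-U=4\alpha x$ and $V+U=2(x^2+|\lambda-iy|^2)$, so
$\log|W_\lambda(z)|\le2\alpha x\,k(z,\lambda)$. Summing over $\Lambda$ gives the
estimate.
\end{proof}

Next we show that $\cM^p_{a,\rho}$ and the corresponding $\cB_m$ have the same
zero-sets.

\begin{prop}\label{reduction}
Let $m(x)=\frac2{p\rho}\log^+x$.
\begin{itemize}
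\item[(i)] If $f\in\cB_m$, then $e^{-cz}(1+z)^{-2}f(z)\in\cM^p_{a,\rho}$ for
large $c$.
\item[(ii)] If $f\in\cM^p_{a,\rho}$, there is a zero-free $g\in\Hol(\cR)$ with
$gf\in\cB_m$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The product belongs to every $H^p(S_b)$. At $x=\rho n/2$ we have
$p\,x\,m(x)=n\log^+(\rho n/2)$. Since $n^n\le e^nn!$, the $n$-th term of the
series defining the norm is at most $C^{n+1}e^{-pc\rho n/2}$, with $C$
independent of $c$. The series converges for large $c$.

(ii) We have $\|f(\rho n/2+i\cdot)\|_{L^p}^p\le\|f\|^pa^{-n}n!$. By the three
lines theorem in $H^p(S_b)$, it follows that
$\log\|f(x+i\cdot)\|_{L^p}\le x\,m(x)+C(1+x)$ for all $x>0$. The
sub-mean value inequality on disks of radius $\frac12$ then gives
$$
\log|f(z)|\le x\,m(x)+C(1+x)\qquad(x\ge1)\,.
$$
Let $u\ge0$ be the Poisson integral in $\cR$ of
$\log^+|f(i\cdot)|\in L^1(\bR)$. As $f\in H^p(S_1)$, the function $\log|f|$ is
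majorized in $S_1$ by the Poisson integral, for $S_1$, of its boundary values.
These are bounded above on the line $x=1$. On the imaginary axis, the harmonic
measure of $S_1$ is dominated by that of $\cR$. Hence $\log|f|\le u+C$ in
$S_1$, and we take $g\in\Hol(\cR)$ with $|g|=e^{-u}$.
\end{proof}

\section{Functions with prescribed zeros}\label{construction}

In this section we prove that the area condition is sufficient.

\begin{prop}\label{suff}
Let $m$ be admissible, let $\Lambda$ satisfy \eqref{conv}, and suppose that
$\ell(E_A)<\infty$. Then there is $f\in\cB_m$ whose zeros are exactly
$\Lambda$. If $|\lambda_j|\to\infty$, we can take $f\in\Hol(\ov\cR)$.
\end{prop}

\begin{proof}
Put $A'=A+\kappa\log3$. Let $\cI$ be the family of dyadic intervals $I$ with
$|I|\ge1$ such that $|I|+iy\in E_{A'}$ for some $y\in I$. We first show that
\begin{equation}\label{whitney}
\sum_{I\in\cI}\frac{|I|^2}{1+c_I^2}<\infty\,.
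\end{equation}

Let $I\in\cI$, with $y$ as above, and let $2|I|\le x'\le3|I|$ and
$0\le\theta\le|I|$. By Lemma \ref{midpoint} and \eqref{adm}, at one at least of
the points $x'+i(y\pm\theta)$ we have
$$
\Phi_\Lambda\ge\Phi_\Lambda(|I|+iy)>m(|I|)+A'\ge m(x')+A\,.
$$
Thus the rectangle $R_I=[2|I|,3|I|]\times3I$ satisfies
$|E_A\cap R_I|\ge|I|^2$. A dyadic interval has $|I|\le2|c_I|$, so
$|z|\le8|c_I|$ on $R_I$. Also, almost every point belongs to at most three of
the rectangles $R_I$. Hence the sum in \eqref{whitney} is at most $C\ell(E_A)$.

By \eqref{whitney}, the series
$$
h(z)=\sum_{I\in\cI}|I|^2\Big(\frac1{z+1-ic_I}-\frac{ic_I}{1+c_I^2}\Big)
$$
converges locally uniformly for $\Re z>-1$, and
$$
\Re h(z)=\sum_{I\in\cI}\frac{|I|^2(x+1)}{(x+1)^2+(y-c_I)^2}\,.
$$
Fix $z\in\cR$ and let $N$ be the number of $I\in\cI$ with $y\in I$ and
$|I|\ge x$. Each of these contributes at least $x/5$ to the last sum. Therefore
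$N$ is finite and $5\Re h(z)\ge Nx$.

Let $x_0=\max(1,x)$. There are $N+1$ dyadic intervals containing $y$ with
length in $[x_0,2^{N+1}x_0)$, so one of them, say $I$, is not in $\cI$. By
monotonicity, \eqref{adm} and $m(x_0)=m(x)$,
$$
\Phi_\Lambda(z)\le\Phi_\Lambda(|I|+iy)\le m(|I|)+A'\le m(x)+\kappa(N+1)+A'\,.
$$
With $W$ as in Lemma \ref{product}, the function $f=We^{-5\kappa h}$ thus
satisfies $\log|f(z)|\le x\,m(x)+(\kappa+A')x$, and it has all the required
properties.
\end{proof}

\section{An inequality of Carleman type}\label{Carleman}

The next result is an averaged form of Carleman's formula, centered at an
arbitrary point of the imaginary axis.

\begin{prop}\label{upper}
Let $m$ be admissible, and let $f\in\cB_m$, $f\not\equiv0$, vanish on
$\Lambda$. Then there are a positive measure $\nu$ on $\ov\cR$ and a constant
$C_0$ such that
\begin{equation}\label{growth}
(\mu_\Lambda+\nu)\big(\{|w|\le R\}\big)=O(R^2\log R)\qquad(R\to\infty)
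\end{equation}
and
\begin{equation}\label{upper-est}
\Phi_\Lambda(z)+\Phi_\nu(z)\le m(x)+C_0\qquad(z\in\cR)\,.
\end{equation}
In particular, $\Lambda$ satisfies \eqref{conv}.
\end{prop}

\begin{proof}
After multiplying $f$ by $e^{-C(1+z)}$, we may assume that
$\log|f(z)|\le x\,m(x)$. Write the points of $\bR^4$ as
$\xi=(\xi',\xi_4)\in\bR^3\times\bR$, let $q(\xi)=|\xi'|+i\xi_4\in\ov\cR$, and
denote the Laplacian by $\nabla^2$. For $u$ smooth on $\cR$ and $\xi'\ne0$,
\begin{equation}\label{lift}
\nabla^2\big(|\xi'|^{-1}u\circ q\big)=|\xi'|^{-1}(\nabla^2u)\circ q\,.
\end{equation}
Applying this to $u=\frac12\log(|f|^2+\varepsilon)$ and letting
$\varepsilon\downarrow0$, we see that
$$
v(\xi)=|\xi'|^{-1}\log|f(q(\xi))|
$$
is subharmonic off the line $\{\xi'=0\}$. Moreover,
$v(\xi)\le m(|\xi'|)\le\kappa\log^+|\xi|$.

The line is polar in $\bR^4$, since $|\xi'|^{-1}$ is superharmonic. A
subharmonic function that is locally bounded above near a closed polar set
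extends subharmonically across it \cite[Theorem 5.2.1]{AG}. So $v$ is
subharmonic in $\bR^4$.

Let $\sigma=(4\pi^2)^{-1}\nabla^2v$, a positive measure, and let $\mu$ be its
image under $q$. The image of Lebesgue measure under $q$ is
$4\pi x^2\,dx\,dy$, and $\nabla^2\log|f|=2\pi\sum_{f(\lambda)=0}\delta_\lambda$.
Hence \eqref{lift} shows that the restriction of $\mu$ to $\cR$ is
$\sum_{f(\lambda)=0}2\Re\lambda\,\delta_\lambda$. Thus $\mu=\mu_\Lambda+\nu$
with $\nu\ge0$.

The mean of $v$ over the ball $|\xi|\le R$ is finite and non-decreasing in $R$.
Together with the upper bound on $v$, this gives
\begin{equation}\label{L1}
\int_{|\xi|\le R}|v|\,d\xi\le CR^4\log R\qquad(R\ge2)\,.
\end{equation}
Let $\chi_R(\xi)=\chi(\xi/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$
for $|\xi|\le1$, and $\chi=0$ for $|\xi|\ge2$. Then
$4\pi^2\int\chi_R\,d\sigma=\int v\,\nabla^2\chi_R\,d\xi=O(R^2\log R)$, which
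proves \eqref{growth}.

For $x>0$ the function
$$
\phi_x(\xi)=-\frac1{4\pi^2}\nabla^2\frac1{x^2+|\xi|^2}
=\frac{2x^2}{\pi^2(x^2+|\xi|^2)^3}=x^{-4}\phi_1(\xi/x)
$$
is a probability density on $\bR^4$. Fix $z\in\cR$, let $e_4=(0,0,0,1)$, and
consider the smooth function
$$
g(\xi)=k(z,q(\xi))=\frac1{1+|\xi|^2}-\frac1{x^2+|\xi-ye_4|^2}\,.
$$
At infinity, $g=O(|\xi|^{-3})$ and $\nabla g=O(|\xi|^{-4})$. By \eqref{L1},
$$
\int\chi_Rg\,d\sigma=\frac1{4\pi^2}\int v\,\nabla^2(\chi_Rg)\,d\xi
=\int\chi_R\,v\,\big(\phi_x(\xi-ye_4)-\phi_1(\xi)\big)\,d\xi
+O\Big(\frac{\log R}{R}\Big)\,.
$$
By \eqref{growth} and \eqref{L1} we may let $R\to\infty$, and we obtain
$$
\Phi_\mu(z)=\int v(ye_4+x\xi)\,\phi_1(\xi)\,d\xi-\int v\,\phi_1\,d\xi\,.
$$
The second integral is a finite constant. In the first one,
$v(ye_4+x\xi)\le m(x|\xi'|)\le m(x)+\kappa\log^+|\xi'|$ almost everywhere. This
proves \eqref{upper-est}.
\end{proof}

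\section{Zero-sets}\label{zero-sets}

To pass from \eqref{upper-est} to the area condition, we must show that
$\Phi_\nu$ cannot be too negative on a large set. We begin with a weak-type
estimate, whose proof we include for completeness.

\begin{lem}\label{weak}
Let $\tau$ be a finite positive measure on $\bR$, and let
$$
Q\tau(z)=\int_\bR\frac{d\tau(b)}{x^2+(y-b)^2}\,.
$$
Then $|\{z\in\cR:Q\tau(z)>t\}|\le700\,\tau(\bR)/t$ for every $t>0$.
\end{lem}

\begin{proof}
We may take $t=1$. Let $J_n$ be the maximal dyadic intervals $J$ with
$\tau(J)>|J|^2$. They are disjoint, $\sum|J_n|^2\le\tau(\bR)$, and
$\tau(J_n)\le4|J_n|^2$ by maximality. For integers $M,j\ge1$, the set
$[-M,M)\setminus\bigcup J_n$ is covered by at most $2M2^j$ dyadic intervals of
length $2^{-j}$, each of $\tau$-measure at most $4^{-j}$. Hence $\tau$ is
concentrated on $\bigcup J_n$.

Write $Q\tau(z)=Q'(z)+Q''(z)$, where $Q'(z)$ is the contribution of the $J_n$
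with $|J_n|\le x/100$. On such an interval the function $b\mapsto x^2+(y-b)^2$
varies by a factor of at most $2$. Therefore
$$
Q'(z)\le\sum_{|J_n|\le x/100}8|J_n|\int_{J_n}\frac{db}{x^2+(y-b)^2}
\le\frac{8\pi}{100}<\frac12\,.
$$
The set $Y=\bigcup_n(0,100|J_n|)\times3J_n$ has area at most $300\,\tau(\bR)$.
If $z\notin Y$ and $J_n$ contributes to $Q''(z)$, then $x<100|J_n|$ and
$|y-b|\ge|J_n|$ for $b\in J_n$. It follows that
$$
\iint_{\cR\setminus Y}Q''\,dx\,dy
\le\sum_n100|J_n|\cdot\tau(J_n)\cdot\frac2{|J_n|}=200\,\tau(\bR)\,.
$$
By Chebyshev's inequality, $|\{Q''>\frac12\}\setminus Y|\le400\,\tau(\bR)$, and
the lemma follows.
\end{proof}

\begin{prop}\label{key}
Let $\kappa>0$, and let $\nu$ be a positive measure on $\ov\cR$ with
$\nu(\{|w|\le R\})=O(R^2\log R)$ as $R\to\infty$. Then the set
$$
G=\big\{z\in\cR:\ 1+\Phi_\nu(tx+iy)\le\kappa\log t\ \text{ for all }t\ge1\big\}
$$
has finite logarithmic area.
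\end{prop}

\begin{proof}
The set $G$ is closed in $\cR$. For $r\ge1$ put $G_r=G\cap\{|z|\le r/2\}$ and
$$
\eta(r)=\int\frac{r\,d\nu(w)}{(r+|w|)^3}\,,\qquad
s(r)=1+\int_1^r\eta(t)\,\frac{dt}t\,.
$$
Both functions are continuous, $s\ge1$, and $s(r)=O(\log^2r)$ as $r\to\infty$.
We shall prove that
\begin{equation}\label{claim}
|G_r|\le C\,r^2\eta(r)\,e^{-s(r)/(4\kappa)}\qquad(r\ge1)\,,
\end{equation}
with $C$ depending only on $\kappa$. This suffices. Indeed
$\int_{\max(1,2|z|)}^\infty r^{-3}dr\ge\frac18(1+|z|^2)^{-1}$ and
$\eta(r)=rs'(r)$, so that
$$
\ell(G)\le8\int_1^\infty|G_r|\,\frac{dr}{r^3}
\le C\int_1^\infty s'(r)\,e^{-s(r)/(4\kappa)}\,dr<\infty\,.
$$

\emph{Step 1: a lower bound for $\Phi_\nu$.} Let $\tau_r$ be the image under
$w\mapsto\Im w$ of the restriction of $\nu$ to $\{|w|\le2r\}$, and let
$T_r=r\int_{|w|>2r}|w|^{-3}d\nu$. By the definition of $\eta$,
\begin{equation}\label{masses}
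\tau_r(\bR)\le27r^2\eta(r)\,,\qquad T_r\le4\eta(r)\,.
\end{equation}
The integral $\int_1^r(t+|w|)^{-3}dt$ is bounded both by $(1+|w|^2)^{-1}$ and
by $r|w|^{-3}$. Hence
$$
s(r)\le1+\int_{|w|\le2r}\frac{d\nu(w)}{1+|w|^2}+T_r\,.
$$
On the other hand, \eqref{tail} gives, for $|z|\le r$,
$$
\Phi_\nu(z)\ge\int_{|w|\le2r}\frac{d\nu(w)}{1+|w|^2}-Q\tau_r(z)-10T_r\,.
$$
Combining these estimates, we get
\begin{equation}\label{lower}
1+\Phi_\nu(z)\ge s(r)-44\eta(r)-Q\tau_r(z)\qquad(z\in\cR,\ |z|\le r)\,.
\end{equation}

\emph{Step 2: regular radii.} Call $r\ge1$ \emph{regular} if
$\eta(r)\le s(r)/400$. Let $r$ be regular and $z\in G_r$. By \eqref{masses},
$Q\tau_r(r/2+iy)\le108\eta(r)$. We apply \eqref{lower} at $r/2+iy$ and use the
definition of $G$ with $t=r/(2x)\ge1$, to find
$$
\kappa\log\frac r{2x}\ge s(r)-152\eta(r)\ge\frac{s(r)}2\,.
$$
In other words,
\begin{equation}\label{width}
x\le\frac r2\,e^{-s(r)/(2\kappa)}\qquad(r\text{ regular},\ z\in G_r)\,.
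\end{equation}
Now take $t=e^{s(r)/(2\kappa)}$. By \eqref{width}, $|tx+iy|\le r$. So
\eqref{lower} and the definition of $G$ give
$$
Q\tau_r(tx+iy)\ge s(r)-44\eta(r)-\frac{s(r)}2>\frac13\,.
$$
The map $x+iy\mapsto tx+iy$ therefore sends $G_r$ into $\{Q\tau_r>\frac13\}$,
and it multiplies areas by $t$. By Lemma \ref{weak} and \eqref{masses},
$t|G_r|\le Cr^2\eta(r)$. This proves \eqref{claim} for regular $r$.

\emph{Step 3: the other radii.} Suppose that $r$ is not regular. On an interval
of non-regular radii, the function $s(t)t^{-1/400}$ is increasing. Since
$s(t)=O(\log^2t)$, such an interval is bounded. The regular radii form a closed
set, so there is a smallest regular $R>r$, and
$$
\frac Rr\le\Big(\frac{s(R)}{s(r)}\Big)^{400}\le s(R)^{400}\,.
$$
If $z\in G_r\subset G_R$, then \eqref{width} at the radius $R$ yields
$$
x\le r\,s(R)^{400}e^{-s(R)/(2\kappa)}\le Cr\,e^{-s(R)/(4\kappa)}
\le Cr\,e^{-s(r)/(4\kappa)}\,.
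$$
Hence $|G_r|\le Cr^2e^{-s(r)/(4\kappa)}$. As $\eta(r)>1/400$, we obtain
\eqref{claim} in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{reduction} we may assume that $X=\cB_m$. Clearly (i)
implies (ii). Proposition \ref{suff} shows that (iii) implies (i), and it gives
the last assertion.

Assume (ii), and let $\nu$ and $C_0$ be as in Proposition \ref{upper}. Then
\eqref{conv} holds. Put $A=C_0+1$, and let $z\in E_A$ and $t\ge1$. By
\eqref{upper-est}, the monotonicity of $\Phi_\Lambda$ in $x$, and \eqref{adm},
$$
1+\Phi_\nu(tx+iy)\le A+m(tx)-\Phi_\Lambda(z)<m(tx)-m(x)\le\kappa\log t\,.
$$
Thus $E_A$ is contained in the set $G$ of Proposition \ref{key}, and
$\ell(E_A)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $p=a=2$ and $\rho=1$, so that $m=\log^+$. The
set in \eqref{crit} coincides with $E_A$ outside the strip $S_1$, and
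$\ell(S_1)<\infty$.
\end{proof}

\section{The \MS\ problem for the Bergman space}\label{MS-sec}

We use the fact \cite[Theorems 1 and 3]{PS} that $\cM^2_\omega(\cR)$ is a
Hilbert space with reproducing kernel
$$
K_w(z)=\frac1{2\pi}\,2^{-z-\ov w}\,\Gamma(z+\ov w)\,.
$$

\begin{proof}[Proof of Theorem \ref{MS-thm}]
Let $e_\lambda(\z)=\z^{\lambda-\gamma/2}
=\sum_n\frac{(\gamma/2-\lambda)_n}{n!}(1-\z)^n$. By Gauss' formula for the
hypergeometric series at $1$, for $\lambda,w\in\cR$ we have
$e_\lambda\in\cA_\gamma(\Delta)$ and
$$
\la e_\lambda,e_w\ra
=\sum_{n=0}^\infty\frac{(\gamma/2-\lambda)_n(\gamma/2-\ov w)_n}{n!\,(\gamma)_n}
=\frac{\Gamma(\gamma)\,\Gamma(\lambda+\ov w)}
{\Gamma(\lambda+\gamma/2)\,\Gamma(\ov w+\gamma/2)}\,.
$$
Also
$\la K_{\ov\lambda},K_{\ov w}\ra=\frac1{2\pi}2^{-\lambda-\ov w}\Gamma(\lambda+\ov w)$.
Hence the correspondence
$$
e_\lambda\longmapsto
\frac{\sqrt{2\pi\Gamma(\gamma)}\;2^\lambda}{\Gamma(\lambda+\gamma/2)}\,
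K_{\ov\lambda}
$$
preserves inner products. The $e_\lambda$ include all the powers $\z^n$,
$n\ge0$, and the kernels span a dense subspace. So the correspondence extends
to a unitary map of $\cA_\gamma(\Delta)$ onto $\cM^2_\omega(\cR)$.

Consequently $\{e_{\lambda_j}\}$ is complete if and only if
$\{\ov\lambda_j\}$ is a set of uniqueness. Since $\cM^2_\omega(\cR)$ is
invariant under $f\mapsto\ov{f(\ov z)}$, this means that $\Lambda$ is a set of
uniqueness, and Theorem \ref{main} applies.

The functions $t^{\lambda-1/2}e^{-t}$, $\lambda\in\cR$, span a dense subspace
of $L^2(0,\infty)$, because the Mellin transform is injective. Their inner
products are $2^{-\lambda-\ov w}\Gamma(\lambda+\ov w)$. The same argument
therefore applies to them.
\end{proof}

\begin{remark}
(a) The other weight proposed in \cite{PS2} is $|\z|^\alpha$. Multiplication by
$\z^{\alpha/2}$ maps the corresponding Bergman space isometrically onto
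$A^2(\Delta)$. So Theorem \ref{MS-thm} also decides the completeness of
$\{\z^{\lambda_j-1-\alpha/2}\}$ in that space.

(b) In the Hardy space $H^2$ of the unit disk, the functions
$q_w(u)=(1-u)^{w/(1-w)}$, $|w|<1$, are eigenvectors of the adjoint of the
Ces\`aro operator. The Kriete--Trutt space consists of the functions
$w\mapsto\la f,q_{\ov w}\ra$ with $f\in H^2$, and it is noted in \cite{GPR} that
its zero sequences lack a complete characterization. Theorem \ref{MS-thm} with
$\gamma=1$ provides one. A non-zero function in that space vanishes at the
distinct points $w_j$ if and only if the sequence
$\lambda_j=\frac12(1+w_j)/(1-w_j)$ satisfies condition (iii) of
Theorem \ref{main}.
\end{remark}

\section{Proof of Theorem \ref{radial} and examples}\label{examples}

In this section zero-sets always refer to $\cM^2_\omega(\cR)$.

\begin{lem}\label{radial-lem}
Let $g>0$ be non-decreasing on $[1,\infty)$, and let
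$E=\{z\in\cR:|z|\ge1,\ x<g(|z|)\}$. Then $\ell(E)<\infty$ if and only if
$\int_1^\infty g(r)r^{-2}dr<\infty$. The same holds for $E\cap\{y<0\}$.
\end{lem}

\begin{proof}
The set $E$ is symmetric about the real axis, and it meets the circle $|z|=r$
in angular measure $2\arcsin\min(1,g(r)/r)$. So $\ell(E)$ is comparable to
$\int_1^\infty\min(1,g(r)/r)\,dr/r$. If $g(r)\ge r$, the interval $[r,2r]$
contributes at least $\frac12$ to this integral. Hence its convergence forces
$g(r)<r$ for all large $r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
(i) As $L$ is non-decreasing, the hypothesis gives $e^{L(r)}=O(r)$, and
\eqref{conv} follows. Let $r=|z|\ge1$. By \eqref{tail},
$k(z,w)\le(1+|w|^2)^{-1}\min(1,20r/|w|)$. Therefore
$$
\Phi_\Lambda(z)\le\int_1^\infty L(20rt)\,\frac{dt}{t^2}
=1+\int_1^\infty\big(L(20rt)-\log t\big)\,\frac{dt}{t^2}\,.
$$
By Jensen's inequality,
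$e^{\Phi_\Lambda(z)}\le g(r):=e\int_1^\infty e^{L(20rt)}t^{-3}dt$. The function
$g$ is finite and non-decreasing, and
$$
\int_1^\infty\frac{g(r)}{r^2}\,dr
=20e\int_1^\infty\frac{dt}{t^2}\int_{20t}^\infty\frac{e^{L(u)}}{u^2}\,du
<\infty\,.
$$
Lemma \ref{radial-lem} now gives \eqref{crit} with $A=0$.

(ii) For real $x\ge1$ we have
$k(x,w)=\frac1{1+|w|^2}\cdot\frac{x^2-1}{x^2+|w|^2}\ge0$. Propositions
\ref{reduction} and \ref{upper} then show that
$$
\frac{x^2-1}{x^2+r^2}\,L(r)\le\Phi_\Lambda(x)\le\log x+C_0\,.
$$
The choice $x=r\sqrt{\log r}$ gives the estimate. Its sharpness is proved in
Example \ref{ex-sharp}.

(iii) The boundedness of $L(2r)-L(r)$ gives
$\mu_\Lambda(\{|w|\le r\})=O(r^2)$. Thus \eqref{conv} holds and, by
\eqref{tail},
\begin{equation}\label{asympt}
\Phi_\Lambda(z)=L(|z|)-\sum_{|\lambda_j|\le2|z|}
\frac{2\Re\lambda_j}{x^2+|\lambda_j-iy|^2}+O(1)\qquad(|z|\ge1)\,.
\end{equation}
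By symmetry we may assume that $\arg\lambda_j\ge-\frac\pi2+\theta$, with
$0<\theta<\frac\pi2$. For $y<0$ we then have
$x^2+|\lambda_j-iy|^2\ge|z|^2\sin^2\theta$, so the sum in \eqref{asympt} is
bounded. Hence the set in \eqref{crit} contains
$\{|z|\ge1,\ y<0,\ x<ce^{L(|z|)}\}$ for some $c>0$, and Lemma \ref{radial-lem}
applies.

(iv) For positive $\lambda_j$ we have $\Phi_\Lambda(z)=\Phi_\Lambda(|z|)$, which
is non-decreasing in $|z|$. We apply Lemma \ref{radial-lem} with
$g=e^{\Phi_\Lambda-A}$.

Finally, let $|\lambda_j|\ge1$. The difference
$2\sum_{|\lambda_j|\le r}\Re(1/\lambda_j)-L(r)$ is non-negative, and it is
bounded when \eqref{conv} holds. So the last assertion follows from (i), (ii)
and Theorem \ref{main}.
\end{proof}

\begin{exam}\label{ex-signs}
The sequences $\{1+2i\sqrt j\}$ and $\{1+2i(-1)^j\sqrt j\}$, $j\ge1$, have the
same real parts and the same moduli. For both, $L(r)=\log r+O(1)$. The first
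is a set of uniqueness by Theorem \ref{radial} (iii).

Let $\Lambda$ be the second one, for which \eqref{asympt} also holds, and let
$x\ge1$. If $|y|\le10x$, then \eqref{asympt} gives
$\Phi_\Lambda(z)\le\log x+C$. If $|y|>10x$, consider the $j$ with $(-1)^jy>0$
and $(|y|-x)^2\le4j\le(|y|+x)^2$. There are at least $x|y|/3$ of them. Each
satisfies $|\lambda_j|\le2|z|$ and $|\Im\lambda_j-y|\le x$, so it contributes at
least $2/(3x^2)$ to the sum in \eqref{asympt}. Therefore
$$
\Phi_\Lambda(z)-\log x\le\log\frac{2|y|}x-\frac{2|y|}{9x}+C\,,
$$
which is bounded above. For large $A$ the set in \eqref{crit} thus lies in
$S_1$, and $\Lambda$ is a zero-set.
\end{exam}

\begin{exam}\label{ex-sharp}
Let $r_n=\exp(10^n)$, $n\ge1$. Let $\Lambda$ consist of the points $r_n$, with
multiplicities chosen so that
$$
L(r_n)=\log r_n+\tfrac12\log\log r_n-2\log n+O(1)\,.
$$
The jump $M_n$ of $L$ at $r_n$ is $(0.9+o(1))\log r_n$, and \eqref{conv} holds.
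Since $\Phi_\Lambda(r)=\sum_jM_j(r^2-1)/(r^2+r_j^2)$, we have
$$
\Phi_\Lambda(r)\le L(r_n)-\frac{M_nr_n^2}{r^2+r_n^2}+O(1)
\qquad(r_n^{0.9}\le r\le r_{n+1}^{0.9})\,.
$$
For $r\le r_n$ and $n$ large, the right-hand side is at most $0.6\log r_n$. So
$[r_n^{0.9},r_n]$ contributes at most $r_n^{-0.3}$ to
$\int e^{\Phi_\Lambda(r)}r^{-2}dr$. The substitution $u=r_n/r$ shows that
$[r_n,r_{n+1}^{0.9}]$ contributes at most
$$
C\,\frac{e^{L(r_n)}}{r_n}\int_0^\infty e^{-M_nu^2/2}\,du\le\frac C{n^2}\,.
$$
By Theorem \ref{radial} (iv), $\Lambda$ is a zero-set. Yet
$L(r_n)=\log r_n+(\frac12-o(1))\log\log r_n$, which proves the sharpness claimed
in Theorem \ref{radial} (ii). Moreover $\int_1^\infty e^{L(r)}r^{-2}dr=\infty$,
so the hypothesis on $L(2r)-L(r)$ in part (iii) cannot be dropped.
\end{exam}

\end{document}
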